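\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\param}{\centerdot}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Thurston metrics, length functions, and grafting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dumas--Wolf theorem that conformal
grafting of a fixed hyperbolic surface is a bitangentiable
homeomorphism from measured lamination space onto Teichm\"uller space.
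The proof rests on an inequality, obtained by one integration by
parts, that bounds the difference of two Thurston metrics on a Riemann
surface in terms of hyperbolic lengths.  It does not use the
Scannell--Wolf theorem on grafting along a fixed lamination; the
injectivity asserted by that theorem follows from the same inequality.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the grafting map by directly comparing two
complex projective structures on one Riemann surface.

Fix a closed oriented surface $S$ of genus $g\geq2$.  We write $\T(S)$
for its Teichm\"uller space, $\ML(S)$ for its space of measured
laminations, and $\ell(\lambda,X)$ for the length of
$\lambda\in\ML(S)$ on the hyperbolic surface $X\in\T(S)$.  The marked
$\CP^1$ structures on $S$ form a bundle $\pi:\P(S)\to\T(S)$, whose
fiber $P(Y)$ consists of those with underlying Riemann surface $Y$.

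If $X$ is cut open along a simple closed geodesic $\gamma$ and a flat
cylinder of height $s$ is inserted, the new surface carries a
projective structure $\Gr_{s\gamma}X$.  By a theorem of Thurston (see
\cite{KT}), this \emph{grafting} operation extends to a homeomorphism
\[
\Gr:\ML(S)\times\T(S)\to\P(S).
\]
We denote its inverse by $(p_{\ML},p_{\T})$ and put $\gr=\pi\circ\Gr$.

\subsection*{Results on grafting.}
Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[{Dumas--Wolf \cite[Thm.~1.1]{DW}}]\label{thm:main}
Let $X\in\T(S)$.  Then $\gr_{\param}X:\ML(S)\to\T(S)$,
$\lambda\mapsto\gr_\lambda X$, is a bitangentiable homeomorphism.
\end{thm}

Here \emph{bitangentiable} is the substitute for ``diffeomorphic'' that
is suited to the piecewise linear manifold $\ML(S)$; the definition is
recalled in \S\ref{sec:proof}.

A projective structure determines a conformal metric
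$\rho=\rho(z)|dz|$, its \emph{Thurston metric}, which on
$\Gr_{s\gamma}X$ is flat on the cylinder and hyperbolic elsewhere.  We
derive both the global and the infinitesimal injectivity in
Theorem~\ref{thm:main} from one estimate.

\begin{thm}\label{thm:comparison}
Suppose that $\gr_{\lambda_1}X_1=\gr_{\lambda_2}X_2=Y$, and let
$\rho_k$ be the Thurston metric of $\Gr_{\lambda_k}X_k$, regarded as a
conformal metric on $Y$.  Then
\begin{equation}\label{eqn:comparison}
\int_Y(\rho_1-\rho_2)^2\;\leq\;
\ell(\lambda_1,X_1)+\ell(\lambda_2,X_2)
-\ell(\lambda_1,X_2)-\ell(\lambda_2,X_1).
\end{equation}
\end{thm}

The right side vanishes when $X_1=X_2$, and this gives the injectivity
of $\gr_{\param}X$.  It also vanishes when $\lambda_1=\lambda_2$, so we
recover at the same time the injectivity of
$\gr_\lambda:\T(S)\to\T(S)$, which is due to Scannell and Wolf
\cite{SW}.

\subsection*{Methods.}
Dumas and Wolf use shearing coordinates and the complex linearity of
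infinitesimal grafting to trade a variation of $\lambda$ for a
variation of $X$.  They then appeal to the theorem of \cite{SW} that
$\gr_\lambda$ is an immersion, and to Tanigawa's properness theorem
\cite{Tan}.  The analytic work is thus done in \cite{SW}.  It involves
harmonic maps between grafted metrics, a linearized Liouville equation
with a measure as source term, Jacobi fields and Fourier series on the
cylinder, and an approximation argument for general laminations.

We use neither these two theorems nor complex linearity.  Instead of
linearizing, we subtract the Liouville equations of $\rho_1$ and
$\rho_2$, multiply by $\log(\rho_1/\rho_2)$, and integrate.  The terms
coming from the flat parts are controlled by the fact that grafting
does not shorten closed curves.  This shows that $\gr_{\param}X$ is a
homeomorphism without any differential calculus on $\ML(S)$.  For the
tangent maps we quote, as \cite{DW} does, the regularity theorems of
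Bonahon, and we also use Kerckhoff's regularity theorem for length
functions.  These are stated in \S\ref{sec:proof}; none of them
involves the projection $\pi$.

Several ingredients have earlier sources.  Integrating the Liouville
equation against the conformal factor is, in linearized form, the last
step of \cite{SW}.  Length-area estimates on the grafting cylinder
appear in \cite{Tan}, \cite{McM} and \cite[\S6]{DW}, and our proof of
properness is a variant of Tanigawa's.  The relation between the
Thurston metric and the Schwarzian derivative in
Lemma~\ref{lem:flat}(2) is a weak form of one in \cite{Dum07}.

Among recent results, Schlenker \cite{Sch} proves an analogue of
Theorem~\ref{thm:main} for smooth convex surfaces by infinitesimal
rigidity and a deformation argument.  Closest in form to
Theorem~\ref{thm:comparison} is a local inequality of Dular and
Schlenker for convex cores \cite[Lem.~1.8]{DS}, which comes from the
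Hessian of the dual volume.  They obtain infinitesimal rigidity by
expanding their inequality to second order, and we do the same with
ours in \S\ref{sec:proof}.

\subsection*{Organization of the paper.}
In \S\ref{sec:metric} we collect the properties of a single Thurston
metric.  In \S\ref{sec:comparison} we prove
Theorem~\ref{thm:comparison} and deduce that $\gr_{\param}X$ is a
homeomorphism.  Tangent maps are treated in \S\ref{sec:proof}.

\section{Grafting and the Thurston metric}\label{sec:metric}

We first fix notation and recall some standard facts, for which
\cite{Dum09} is a general reference.

\subsection*{Laminations.}
Both $\ML(S)$ and $\T(S)$ are homeomorphic to $\R^{6g-6}$.  Weighted
simple closed curves are dense in $\ML(S)$, and
$(\ML(S)-\{0\})/\R^+$ is compact.  The function $\ell(\lambda,X)$ is
continuous, homogeneous of degree one in $\lambda$, and positive for
$\lambda\neq0$.

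\subsection*{Projective structures.}
Given $Z\in P(Y)$ and a holomorphic coordinate $z$ on $Y$, we write
$q(z)$ for the Schwarzian derivative with respect to $z$ of a
projective chart of $Z$.  For two structures in $P(Y)$, the expression
$(q_1-q_2)\,dz^2$ is a holomorphic quadratic differential on $Y$.  In
this way $P(Y)$ is an affine space over the vector space $Q(Y)$ of such
differentials.

A convergent sequence $Z_n\to Z$ in $\P(S)$ will always be represented
by structures on $S$ whose developing maps converge smoothly on compact
sets.

\subsection*{Conformal metrics.}
Our conformal metrics $\rho(z)|dz|$ have continuous positive densities.
The product of two of them on $Y$ is an area form, and we omit $dx\,dy$
from integrals.  We say that a metric on $S$ \emph{dominates}
$X\in\T(S)$ if it gives every smooth essential simple closed curve
$\gamma$ length at least $\ell(\gamma,X)$.

The Thurston metric of $Z$ assigns to a tangent vector $v$ the infimum
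of the hyperbolic lengths of vectors $v'\in T\D$ such that $dj(v')=v$
for some projective immersion $j:\D\to Z$ of the unit disk.  It is a
conformal metric on $\pi(Z)$, and we need two of its basic properties
(see \cite{KP}, \cite[\S2]{Tan}, \cite[\S4.3]{Dum09}).
\begin{itemize}
\item On $\Gr_{s\gamma}X$ it is the $C^{1,1}$ metric formed from the
hyperbolic metric of $X-\gamma$ and the product metric of
$\gamma\times[0,s]$.  In suitable projective charts $w$ these are
$|dw|/\im w$ and $|dw|/|w|$, respectively.
\item If $Z_n\to Z$, then the Thurston metrics converge uniformly:
$\rho_n(v)/\rho(v)\to1$ uniformly over nonzero $v\in TS$.
\end{itemize}
(The second holds because a slightly shrunken projective disk in $Z$
persists in $Z_n$, while projective disks in the $Z_n$ form a normal
family.)

\subsection*{The flat part.}
The function $a$ in the next lemma is the indicator function of the
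grafting cylinder when $\lambda$ is a weighted curve, and a weak limit
of such functions in general.

\begin{lem}\label{lem:flat}
Let $\rho$ be the Thurston metric of $Z=\Gr_\lambda X\in P(Y)$.  Then
$\rho$ dominates $X$, and there is a measurable function $a:Y\to[0,1]$
such that:
\begin{enumerate}
\item $\Delta\log\rho=(1-a)\rho^2$;
\item $\left|(\partial_z^2+\tfrac12q)\,\rho^{-1}\right|
      \leq\tfrac14a\rho$;
\item $a=0$ on some open $\rho$-ball of radius $1/2$;
\item $\int_Ya\rho^2=\ell(\lambda,X)$;
\item $\int_Ya\rho\rho'\geq\ell(\lambda,X')$ whenever $\rho'$ is a
conformal metric on $Y$ that dominates $X'\in\T(S)$.
\end{enumerate}
In \textup{(1)} and \textup{(2)}, $z$ is any holomorphic coordinate,
$\Delta=4\partial_z\partial_{\bar z}$, and derivatives are taken in the
sense of distributions.
\end{lem}

\begin{proof}
It is enough to check (1) and (2) in projective charts $w=f(z)$.  For
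(2) this follows from the classical identity
\[
(\partial_z^2+\tfrac12q)\,\frac{h\circ f}{|f'|}
=\frac{(f')^2}{|f'|}\,(\partial_w^2h)\circ f,
\]
which shows that both sides of (2) transform by the factor $|f'|$.

Suppose first that $\lambda=s\gamma$, and let $a$ be the indicator
function of the cylinder.  Collapsing the cylinder gives a
$1$-Lipschitz map to $X$ that respects the markings, so $\rho$
dominates $X$.  Since $\rho$ is $C^{1,1}$, we may verify (1) and (2)
separately on the two pieces, where $\rho^{-1}=\im w$ and
$\rho^{-1}=|w|$; both hold with equality.  The surface $X-\gamma$
contains the interior of an ideal triangle, whose inradius is
$\frac12\log3>\frac12$, and this gives (3).  The cylinder has area
$s\,\ell(\gamma,X)$, which is (4).  Each circle $\gamma\times\{y\}$ has
$\rho'$-length at least $\ell(\gamma,X')$, and integration over
$y\in[0,s]$ gives (5).

For general $\lambda$, choose weighted simple closed curves
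$\lambda_n\to\lambda$.  Let $\rho_n$, $dA_n$ and $a_n$ be the Thurston
metric, its area form and the indicator function for
$Z_n=\Gr_{\lambda_n}X$, and let $dA$ be the area form of $\rho$.  Since
$\rho_n\to\rho$ uniformly, $\rho$ dominates $X$.  Pass to a subsequence
along which the centers of the balls in (3) converge and $a_n$ has a
weak-$*$ limit $a$ in $L^\infty(S)$.  Then $0\leq a\leq1$, property (3)
holds, and
\begin{equation}\label{eqn:weak}
\int_Sa_nF_n\,dA_n\to\int_SaF\,dA
\end{equation}
whenever continuous functions $F_n$ converge uniformly to $F$.

Taking $F_n=1$ gives (4).  For (5), put $F=\rho'/\rho$ and choose
constants $c_n\to1$ with $c_n\rho_n\geq\rho$.  The metric $c_nF\rho_n$
is conformal on $\pi(Z_n)$ and is at least $\rho'$, so it dominates
$X'$.  Hence $\int_Sa_nc_nF\,dA_n\geq\ell(\lambda_n,X')$, and (5)
follows from \eqref{eqn:weak}.

Finally, any small projective chart $w$ of $Z$ is a smooth limit of
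projective charts of $Z_n$.  Writing $\rho_n$ and $a_n$ in these charts,
we have for each test function $\psi$ and all large $n$
\[
\int\log\rho_n\,\Delta\psi=\int(1-a_n)\rho_n^2\,\psi,
\qquad
\left|\int\rho_n^{-1}\,\partial_w^2\psi\right|
\leq\frac14\int a_n\rho_n|\psi|.
\]
The left sides converge because the densities $\rho_n$ converge locally
uniformly, and the right sides converge by \eqref{eqn:weak}.  The
limiting statements are (1) and (2).
\end{proof}

\section{Comparing Thurston metrics}\label{sec:comparison}

Throughout this section, (1)--(5) refer to the parts of
Lemma~\ref{lem:flat}.

\subsection*{The inequality.}
With that lemma in hand, Theorem~\ref{thm:comparison} is a short
computation.

\begin{proof}[Proof of Theorem \ref{thm:comparison}]
Let $a_k$ be the function associated to $\Gr_{\lambda_k}X_k$, and let
$u=\log(\rho_1/\rho_2)$, a continuous function on $Y$.  By (1),
\[
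\Delta u=(1-a_1)\rho_1^2-(1-a_2)\rho_2^2.
\]
The right side is locally bounded, so $u\in W^{2,2}(Y)$ and
$\int_Yu\,\Delta u=-\int_Y|\nabla u|^2\leq0$.  From $\log x\geq1-1/x$
we have
\[
u\rho_1^2\geq\rho_1^2-\rho_1\rho_2
\qquad\text{and}\qquad
-u\rho_2^2\geq\rho_2^2-\rho_1\rho_2.
\]
Since $1-a_k\geq0$, it follows that
\begin{align*}
0\geq\int_Yu\,\Delta u
&\geq\sum_{k=1}^2\int_Y(1-a_k)(\rho_k^2-\rho_1\rho_2)\\
&=\int_Y(\rho_1-\rho_2)^2-\sum_{k=1}^2\int_Ya_k\rho_k^2
 +\sum_{k=1}^2\int_Ya_k\rho_1\rho_2.
\end{align*}
In the last line, the first sum equals
$\ell(\lambda_1,X_1)+\ell(\lambda_2,X_2)$ by (4).  Because $\rho_k$
dominates $X_k$, the second sum is at least
$\ell(\lambda_1,X_2)+\ell(\lambda_2,X_1)$ by (5).
\end{proof}

\subsection*{Injectivity.}
To apply the inequality we recover a projective structure from its
Thurston metric.

\begin{cor}\label{cor:injective}
Suppose that $\gr_{\lambda_1}X_1=\gr_{\lambda_2}X_2$.  Then $X_1=X_2$
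if and only if $\lambda_1=\lambda_2$.
\end{cor}

\begin{proof}
Either equality makes the right side of \eqref{eqn:comparison} zero, so
that $\rho_1=\rho_2$.  Then $a_1=a_2$ almost everywhere by (1), and by
(3) both vanish almost everywhere on a common ball.  On that ball (2)
gives $q_1=q_2$.  The holomorphic quadratic differential
$(q_1-q_2)\,dz^2$ therefore vanishes identically, that is,
$\Gr_{\lambda_1}X_1=\Gr_{\lambda_2}X_2$.  Since $\Gr$ is injective,
both equalities hold.
\end{proof}

\subsection*{Properness.}
Comparing the Thurston metric with the hyperbolic metric of $Y$
completes the topological part of the main theorem.

\begin{cor}\label{cor:homeo}
For each $X\in\T(S)$, the map $\gr_{\param}X$ is a homeomorphism.
\end{cor}

\begin{proof}
Let $Y=\gr_\lambda X$.  The hyperbolic metric $\rho_Y$ of $Y$ dominates
$Y$, so (5), the Cauchy--Schwarz inequality and (4) give
\[
\ell(\lambda,Y)^2\leq\Bigl(\int_Ya\rho\rho_Y\Bigr)^2
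\leq\int_Ya\rho^2\int_Y\rho_Y^2=4\pi(g-1)\,\ell(\lambda,X).
\]
For $Y$ in a compact subset of $\T(S)$ there is a constant $C$ such
that $\ell(\mu,X)\leq C\,\ell(\mu,Y)$ for all $\mu\in\ML(S)$.  Then
$\ell(\lambda,X)\leq4\pi(g-1)C^2$, which confines $\lambda$ to a
compact set.  Thus $\gr_{\param}X$ is proper, and its image is closed.
It is continuous, and injective by Corollary~\ref{cor:injective}, hence
open by invariance of domain.  As $\T(S)$ is connected, it is a
homeomorphism.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to treat the tangent maps.  We do this by applying
\eqref{eqn:comparison} to two nearby points of $P(Y)$.

\subsection*{Tangentiability.}
Following \cite[\S1]{Bon98}, a continuous map $f$ between open subsets
of Euclidean spaces is \emph{tangentiable} if, for every $x$, the
quotients $(f(x+tv)-f(x))/t$ converge as $t\to0^+$, locally uniformly
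in $v$.  The limit $T_xf(v)$ is continuous in $v$.  Such a map takes a
path with one-sided tangent vector $v$ at $x$ to a path with one-sided
tangent vector $T_xf(v)$, and the chain rule holds.  Since $C^1$ maps
and piecewise linear maps are tangentiable, the notion makes sense on
$\T(S)$, $\P(S)$, $\ML(S)$ and their products.

A homeomorphism is \emph{bitangentiable} if it is tangentiable in both
directions and its tangent maps are homeomorphisms.  The last condition
follows from the others, because by the chain rule the tangent maps of
$f$ and $f^{-1}$ are mutually inverse.

\begin{thm}[{Bonahon \cite[Thm.~3 and the remark after it]{Bon98}}]
\label{thm:bonahon}
The maps $\Gr$ and $\Gr^{-1}$ are tangentiable, and
$p_{\T}:\P(S)\to\T(S)$ is $C^1$.
\end{thm}

\subsection*{Length functions.}
A measured lamination on $X$ may be viewed as a $\pi_1(S)$-invariant
measure on the space $G$ of geodesics in the universal cover
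$\widetilde X$, and the topology of $\ML(S)$ is then the weak-$*$
topology.  We use the following two facts.
\begin{enumerate}
\item[(a)] (Kerckhoff \cite[\S2]{Ker}.)  The function
$\ell(\lambda,\param)$ is real-analytic on $\T(S)$, and it depends
continuously on $\lambda$ in the $C^\infty$ topology on compact sets.
\item[(b)] (Bonahon \cite{Bon97}.)  If a path $\lambda_t\in\ML(S)$ has
a tangent vector at $t=0^+$, then $\int_G\varphi\,d\lambda_t$ has a
derivative at $t=0^+$ for each compactly supported H\"older function
$\varphi$ on $G$.
\end{enumerate}

\begin{lem}\label{lem:length}
Suppose that at $t=0^+$ the path $\lambda_t\in\ML(S)$ has a tangent
vector and the path $X_t\in\T(S)$ has derivative zero.  Then
\[
\ell(\lambda_t,X_t)+\ell(\lambda_0,X_0)
-\ell(\lambda_t,X_0)-\ell(\lambda_0,X_t)=o(t^2).
\]
\end{lem}

\begin{proof}
The left side is $f_t(X_t)-f_t(X_0)$, where
$f_t=\ell(\lambda_t,\param)-\ell(\lambda_0,\param)$.  In a chart of
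$\T(S)$ we have $X_t-X_0=o(t)$, and by (a) the second derivatives of
the $f_t$ are uniformly bounded near $X_0$.  By Taylor's formula it
suffices to show that $df_t(v)=O(t)$ for each $v$ in a basis of
$T_{X_0}\T(S)$.

Represent $v$ by a smooth first-order variation $\dot m$ of the
hyperbolic metric of $X_0$.  Choose a smooth compactly supported
function $\xi$ on $\widetilde X_0$ whose translates under $\pi_1(S)$
sum to $1$, and for a unit speed geodesic $c$ put
$\varphi(c)=\frac12\int_c\xi\,\dot m(c',c')$.  This is a smooth
compactly supported function on $G$, and
\[
d\bigl(\ell(\lambda,\param)\bigr)(v)=\int_G\varphi\,d\lambda.
\]
Indeed, for weighted simple closed curves this is the first variation
formula for length, and both sides are continuous in $\lambda$.  Now
(b) gives $df_t(v)=O(t)$.
\end{proof}

\begin{remark}
The regularity of $\lambda\mapsto d\,\ell(\lambda,\param)$ used here is
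well known; compare \cite[\S1.1]{KS}.
\end{remark}

\subsection*{Transversality.}
We can now prove the infinitesimal counterpart of
Corollary~\ref{cor:injective}.  The statement is that of
\cite[Thm.~4.1]{DW}.

\begin{thm}\label{thm:transverse}
At every $Z\in\P(S)$ we have $\ker d\pi\cap\ker dp_{\T}=\{0\}$.
\end{thm}

\begin{proof}
Let $Y=\pi(Z)$.  A vector in $\ker d\pi$ is the velocity of a line
$Z_t=Z+t\phi$ in $P(Y)$, where $\phi\in Q(Y)$.  Suppose that it also
lies in $\ker dp_{\T}$.  Write $Z_t=\Gr_{\lambda_t}X_t$, and let
$\rho_t$ be the Thurston metric of $Z_t$ on $Y$.  By
Theorem~\ref{thm:bonahon}, the paths $\lambda_t$ and $X_t$ satisfy the
hypotheses of Lemma~\ref{lem:length}.  Hence
Theorem~\ref{thm:comparison} gives
\begin{equation}\label{eqn:small}
\int_Y(\rho_t-\rho_0)^2=o(t^2).
\end{equation}

Choose $t_n\to0^+$ so that the centers of the balls provided by
Lemma~\ref{lem:flat}(3) for the structures $Z_{t_n}$ converge.  Since
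$\rho_t\to\rho_0$ uniformly, for large $n$ these balls contain a fixed
disk $U$, which we take to be relatively compact in a coordinate chart.
Put $h_t=1/\rho_t(z)$ on $U$, and let $q$ be the Schwarzian of $Z$ in
this coordinate.  By Lemma~\ref{lem:flat}(2), the equation
\[
\partial_z^2h_t+\tfrac12(q+t\phi)\,h_t=0
\]
holds on $U$ for $t=t_n$, and hence in the limit for $t=0$.
Subtracting, we find
\[
(\partial_z^2+\tfrac12q)\,\frac{h_{t_n}-h_0}{t_n}
=-\tfrac12\,\phi\,h_{t_n}.
\]
By \eqref{eqn:small}, $(h_{t_n}-h_0)/t_n\to0$ in $L^2(U)$, so the left
side tends to zero as a distribution.  The right side tends to
$-\frac12\phi h_0$, and $h_0>0$.  Thus $\phi$ vanishes on $U$, and
therefore on $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Consider the map
\[
\Psi=(p_{\T},\pi):\P(S)\to\T(S)\times\T(S),
\qquad \Gr_\lambda X\mapsto(X,\gr_\lambda X),
\]
between manifolds of dimension $12g-12$.  It is $C^1$ by
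Theorem~\ref{thm:bonahon}, bijective by Corollary~\ref{cor:homeo}, and
an immersion by Theorem~\ref{thm:transverse}.  By the inverse function
theorem it is a $C^1$ diffeomorphism.

The homeomorphism $\gr_{\param}X$ and its inverse are given by
\[
\lambda\mapsto\pi(\Gr_\lambda X)
\qquad\text{and}\qquad
Y\mapsto p_{\ML}\bigl(\Psi^{-1}(X,Y)\bigr).
\]
By Theorem~\ref{thm:bonahon}, each is a composition of tangentiable
maps.  Hence $\gr_{\param}X$ is bitangentiable.
\end{proof}

\end{document}
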